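\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\nopagebreak}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1 step.}}

\title[Lane--Emden systems with negative exponents]{Existence and uniqueness for Lane--Emden systems\\ with negative exponents in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the positive bounded solutions, vanishing at the boundary, of
\[
-\operatorname{div}A(x)\nabla u=f\,u^{-p}v^{-q},\qquad
-\operatorname{div}A(x)\nabla v=g\,u^{-r}v^{-s}\qquad\text{in }\Omega,
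\]
in the whole subhomogeneous range $p,s>-1$, $|qr|<(1+p)(1+s)$. The domain is arbitrary, the matrix is bounded and coercive, and the weights $f,g$ are locally integrable and comparable to each other.

When $q\ne1+s$ and $r\ne1+p$ we prove that there is at most one solution, and we give a necessary and sufficient condition for its existence. When $qr\neq0$, uniqueness can fail at the two excluded values, and it can also fail for weights which are not comparable. For the Laplacian in a smooth bounded domain with $f=g=1$, a classical solution exists if and only if $q<\max\{2,1+s\}$ and $r<\max\{2,1+p\}$, and it is always unique.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\head{Position of the problem}

Let $\Omega$ be a connected open subset of $\mathbb R^N$ and let $L=-\operatorname{div}A(x)\nabla$ be uniformly elliptic. We consider the system
\begin{equation}\label{sys}
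\begin{cases}
Lu=f(x)\,u^{-p}v^{-q},\quad u>0&\text{in }\Omega,\\
Lv=g(x)\,u^{-r}v^{-s},\quad v>0&\text{in }\Omega,\\
u=v=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
under the subhomogeneity condition
\begin{equation}\label{sub}
p>-1,\qquad s>-1,\qquad |qr|<(1+p)(1+s).
\end{equation}
The model case is $L=-\Delta$, $f=g=1$, $p,s\ge0$, $q,r>0$. This is the Lane--Emden system with negative exponents studied by M.~Ghergu \cite{Gh}. Cooperative couplings ($q,r<0$) and activator--inhibitor couplings ($qr<0$) are also allowed.

Under \eqref{sub}, a classical scaling argument shows that two solutions coincide \emph{provided that their ratios are bounded}. The difficulty is that both solutions vanish at the boundary, at rates which are not known in advance. The problem addressed here is to decide whether uniqueness holds without any information on these rates, and to determine exactly when a solution exists.

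\head{Main results}

We assume that $f$ and $g$ are comparable, and we assume nothing on $\partial\Omega$. If
\begin{equation}\label{nonres}
q\neq1+s\qquad\text{and}\qquad r\neq1+p,
\end{equation}
then \eqref{sys} has at most one solution (Theorem~\ref{uniq}). It has one if and only if a certain Green potential, defined by a scalar problem, is bounded (Theorem~\ref{exist}).

Condition \eqref{nonres} is sharp. For exponents satisfying \eqref{sub} and $qr\ne0$, uniqueness holds for all domains and all comparable weights \emph{if and only if} \eqref{nonres} holds. The comparability of the weights cannot be removed either, and neither can \eqref{sub} (Theorem~\ref{sharp}).

For the Laplacian in a smooth bounded domain, with weights comparable to a power of the distance to the boundary, we find all the exponents satisfying \eqref{sub} for which a classical solution exists, and we prove that it is unique (Theorem~\ref{smooth}). This includes the exponents excluded by \eqref{nonres}.

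\head{Literature}

For the single equation $Lw=fw^{-s}$ we refer to M.G.~Crandall, P.H.~Rabinowitz and L.~Tartar \cite{CRT} and to L.~Boccardo and L.~Orsina \cite{BO}. D.~Giachetti, P.J.~Mart\'inez-Aparicio and F.~Murat \cite{GMM} proved existence and uniqueness for strong nonincreasing singularities in arbitrary bounded open sets.

For the model system in a smooth bounded domain, Ghergu \cite{Gh} gave sufficient conditions for existence and for nonexistence. Under \eqref{sub} he obtained a necessary and sufficient condition, and uniqueness, when $p+q<1$ or $r+s<1$. In that case one component is comparable to the distance to the boundary. Further exponents, weights and nonlinearities were treated, again in smooth domains, by Z.~Zhang \cite{Zh}, L.~Mi \cite{Mi}, D.D.~Hai and R.C.~Smith \cite{HS}, and M.~Chaieb, A.~Dhifli and S.~Zermani \cite{CDZ}. Theorem~\ref{smooth} overlaps with these works. Ghergu's results have been extended to fractional operators \cite{AFLM} and to fully nonlinear ones \cite{RMV}.

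Quasilinear versions of \eqref{sys} are studied by J.~Giacomoni, J.~Hern\'andez and P.~Sauvy \cite{GHS} and by J.~Giacomoni, I.~Schindler and P.~Tak\'a\v c \cite{GST}. In the strongly singular cases surveyed in \cite[Section~3.3]{GLM}, uniqueness is obtained among the solutions with a prescribed boundary behaviour. We know of no earlier uniqueness theorem or solvability criterion for \eqref{sys} which covers the range \eqref{sub}, \eqref{nonres} in nonsmooth domains, or with measurable coefficients, or with general weights.

\head{Contributions of the paper}

We do not compare the solutions with the distance to the boundary. We compare one component with the solution $w$ of a scalar equation, by means of barriers which are concave functions of $w$ and of the \emph{other component}. When $q<1+s$ and $r<1+p$, this determines every solution up to a power of $\log(1/w)$. We then show that the scaling argument still works in a norm which allows this logarithmic loss.

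Three auxiliary tools are of known type. Proposition~\ref{comp} is a version of the sublinear comparison principle of H.~Brezis and S.~Kamin \cite{BK}. Lemma~\ref{fix} is the contraction principle in the metric of A.C.~Thompson \cite{Th}. The first inequality in \eqref{uv} is an analogue of the comparison between components used for positive exponents by P.~Souplet \cite{So}.

Two questions are left open when \eqref{nonres} fails, outside the setting of Theorem~\ref{smooth}. Our existence condition is then only sufficient. Moreover, the solutions in our counterexample are not continuous up to the boundary, so that uniqueness among continuous solutions is not decided.

\section{Assumptions}

The set $\Omega\subset\mathbb R^N$, $N\ge1$, is open and connected, and possibly unbounded. The matrix $A\in L^\infty(\Omega)^{N\times N}$ satisfies $A(x)\xi\cdot\xi\ge a_0|\xi|^2$ for some $a_0>0$, and need not be symmetric. Unless the contrary is stated, the exponents satisfy \eqref{sub} and, for some $\Lambda\ge1$,
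\begin{equation}\label{fg}
f,g\in L^1_\loc(\Omega),\qquad f\ge0,\quad f\not\equiv0,\qquad \Lambda^{-1}f\le g\le\Lambda f.
\end{equation}

\head{2.1. Notation}

We set
\[
P=1+p,\qquad S=1+s,\qquad \alpha=P-r,\qquad\beta=S-q .
\]
Exchanging the two equations exchanges $\alpha$ and $\beta$. We therefore assume, without loss of generality, that
\begin{equation}\label{order}
\alpha\ge\beta .
\end{equation}
Then $\alpha>0$, since otherwise $r\ge P$ and $q\ge S$, against \eqref{sub}. So \eqref{nonres} means $\beta\ne0$. When $\beta>0$ we also set
\[
\gamma=\frac\beta\alpha\in(0,1],\qquad E=S+r\gamma=P\gamma+q=\frac{PS-qr}{\alpha}>0 .
\]

Inequalities between functions hold almost everywhere. We write $a\asymp b$ if $C^{-1}a\le b\le Ca$ for some constant $C$. We fix an increasing sequence of open sets $\Omega_n\Subset\Omega$ whose union is $\Omega$.

\section{Definition of a solution}

\head{3.1. The boundary condition}

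\begin{definition}
A bounded function $z\ge0$ \emph{vanishes at the boundary} if $y=0$ is the only function $y\in H^1_\loc(\Omega)$ such that $0\le y\le z$ and $Ly\le0$.
\end{definition}

The next proposition shows that this requirement is weaker than the usual ones. Condition (b) is the boundary condition used in \cite{GMM}. It holds in particular if $z\in H_0^1(\Omega)$.

\begin{proposition}\label{bc}
A bounded function $z\ge0$ vanishes at the boundary in each of the following cases:
\begin{itemize}
\item[(a)] $z(x)\to0$ as $x\to\partial\Omega\cup\{\infty\}$;
\item[(b)] $\Omega$ is bounded and $(z-k)^+\in H_0^1(\Omega)$ for every $k>0$;
\item[(c)] $z\le C\zeta^\theta$, where $\theta>0$ and $\zeta$ vanishes at the boundary.
\end{itemize}
\end{proposition}

\begin{proof}
Let $0\le y\le z$ with $Ly\le0$, and let $k>0$. In case (a) the function $(y-k)^+$ has compact support. Using it as a test function gives $(y-k)^+=0$.

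In case (b) take $\phi_n\in C_c^\infty(\Omega)$ converging to $(z-k)^+$ in $H_0^1(\Omega)$, and put $\omega_n=|(z-k)^+-\phi_n|$. The function $\psi_n=(y-k-\omega_n)^+$ is zero outside the support of $\phi_n$. Using it as a test function gives $\|\nabla\psi_n\|_2\le C\|\nabla\omega_n\|_2\to0$. By Poincar\'e's inequality $(y-k)^+=0$.

In case (c), for $m\ge\max\{2,1/\theta\}$ we have $L(y^m)\le0$ and $y^m\le C'\zeta$, so that $y=0$.
\end{proof}

\head{3.2. Solutions}

Let $X$ be the set of the bounded functions $z\in H^1_\loc(\Omega)$ which have a positive lower bound on each compact set and satisfy $Lz\in L^1_\loc(\Omega)$. We put
\[
R[z]=\frac{Lz}{z},\qquad X_+=\{z\in X: Lz\ge0\},\qquad
X_0=\{z\in X_+: z\text{ vanishes at the boundary}\}.
\]
For a nonzero nonnegative supersolution the local lower bound is automatic, by the weak Harnack inequality \cite[Theorem~8.18]{GT}.

\begin{definition}\label{sol}
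A \emph{solution} of \eqref{sys} is a pair $(u,v)\in X_0\times X_0$ which satisfies the two equations in the sense of distributions, that is,
\begin{equation}\label{R}
u^PR[u]=fv^{-q},\qquad v^SR[v]=gu^{-r}.
\end{equation}
\end{definition}

By \eqref{fg} and \eqref{R}, every solution satisfies
\begin{equation}\label{link}
\Lambda^{-1}u^\alpha R[u]\le v^\beta R[v]\le\Lambda\,u^\alpha R[u].
\end{equation}

For $0\le F\in L^1_\loc(\Omega)$, the Green potential $GF$ is the increasing limit of the solutions $z_n\in H_0^1(\Omega_n)$ of $Lz_n=\min\{F,n\}$. We call $F$ \emph{admissible} if $F\not\equiv0$ and $GF$ is bounded. For such an $F$ and for $\sigma>0$, we denote by $W_\sigma F$ the unique $z\in X_0$ such that
\[
z^\sigma R[z]=F,\qquad\text{that is,}\qquad Lz=Fz^{1-\sigma}
\]
(see Lemma~\ref{scalar} below).

\section{Statements of the existence and uniqueness results}

\begin{theorem}[Existence]\label{exist}
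Assume \eqref{sub}, \eqref{fg} and \eqref{order}. If \eqref{sys} has a solution, then $Gf$ is bounded. Conversely, assume that $Gf$ is bounded.
\begin{itemize}
\item[(i)] If $q<1+s$, then \eqref{sys} has a solution.
\item[(ii)] If $q>1+s$, then \eqref{sys} has a solution if and only if $G(fw^{-q})$ is bounded, where $w=W_Sf$ is the solution of $Lw=fw^{-s}$.
\item[(iii)] If $q=1+s$ and, with the same $w$, the potential $G(fw^{-q'})$ is bounded for some $q'>q$, then \eqref{sys} has a solution.
\end{itemize}
\end{theorem}

\begin{theorem}[Uniqueness]\label{uniq}
Assume \eqref{sub} and \eqref{fg}. If \eqref{nonres} holds, then \eqref{sys} has at most one solution. The same is true in case {\rm(iii)} of Theorem~\ref{exist}.
\end{theorem}

For instance, the model system has exactly one solution in every bounded domain when $q<1+s$ and $r<1+p$.

In the next statement $d(x)=\operatorname{dist}(x,\partial\Omega)$. A classical solution is a solution with $u,v\in C^2(\Omega)\cap C(\overline\Omega)$ and $u=v=0$ on $\partial\Omega$.

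\begin{theorem}[Smooth domains]\label{smooth}
Let $\Omega$ be smooth and bounded, let $L=-\Delta$, and let $f,g$ be locally H\"older continuous with $f\asymp g\asymp d^{-k}$ for some $k\in\mathbb R$. Assume \eqref{sub}. Then \eqref{sys} has a classical solution if and only if
\begin{equation}\label{iff}
k<2,\qquad q<\max\{1+s,\,2-k\},\qquad r<\max\{1+p,\,2-k\}.
\end{equation}
This solution is unique.
\end{theorem}

\begin{theorem}[Sharpness]\label{sharp}
Let $L=-\Delta$. Problem \eqref{sys} has a continuum of solutions in each of the following situations.
\begin{itemize}
\item[(i)] The exponents satisfy \eqref{sub} and $qr\ne0$, $\Omega=(0,1)$, and $f,g\ge0$ are suitable locally bounded functions which are not comparable.
\item[(ii)] The exponents satisfy \eqref{sub}, $q=1+s$ and $r\ne0$, $\Omega$ is a disc in $\mathbb R^2$, and $f=g\ge0$ is a suitable locally bounded function.
\item[(iii)] $\Omega$ is the unit ball, $f=g=1$, $p,s\ge0$, $q\ge\max\{2,1+s\}$, $r\ge\max\{2,1+p\}$ and $qr>(1+p)(1+s)$.
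\end{itemize}
\end{theorem}

\section{Comparison Principle and the scalar problem}

\head{5.1. Concave functions of supersolutions}

Let $z_1,z_2\in X$ and let $\Phi$ be of class $C^2$ near the range of $(z_1,z_2)$. Bounded $H^1$ functions with compact support can be used as test functions for $Lz_i$. Hence
\begin{equation}\label{chain}
L\,\Phi(z_1,z_2)=\sum_i\partial_i\Phi\,Lz_i-\sum_{i,j}\partial_{ij}\Phi\;A\nabla z_i\cdot\nabla z_j\qquad\text{in }L^1_\loc(\Omega).
\end{equation}
So $L\Phi\ge\sum\partial_i\Phi\,Lz_i$ if $\Phi$ is concave, and the opposite inequality holds if $\Phi$ is convex. In particular, if $h,y\in X_+$, the functions in brackets below belong to $X_+$, and
\begin{align}
R[h^ay^b]&\ge aR[h]+bR[y]&&\text{if }a,b\ge0,\ a+b\le1,\label{R1}\\
R[h+y^\mu]&\ge\frac{\mu\,y^\mu}{h+y^\mu}\,R[y]&&\text{if }0<\mu\le1,\label{R2}\\
R\big[(h^{-\nu}+y^{-\nu})^{-1/\nu}\big]&\ge\frac{h^\nu}{h^\nu+y^\nu}\,R[y]&&\text{if }\nu>0,\label{R3}\\
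R[h\,\ell^\kappa]&\ge\Big(1-\frac\kappa\ell\Big)R[h]+\frac\kappa\ell\,R[y]&&\text{if }\ell=\log\frac yh\ge2\kappa>0.\label{R4}
\end{align}
For \eqref{R4}, note that $h\ell^\kappa=y\,\phi(h/y)$ with $\phi(t)=t\log^\kappa(1/t)$, and that $\phi''(t)=-\kappa t^{-1}\ell^{\kappa-2}(\ell+1-\kappa)\le0$ at $t=h/y$.

\begin{proposition}[Comparison Principle]\label{comp}
Let $\sigma>0$, let $z\in X$ vanish at the boundary and let $Z\in X_+$. If
\[
z^\sigma R[z]\le Z^\sigma R[Z]\qquad\text{on }\{z>Z\},
\]
then $z\le Z$. In particular, if $z^\sigma R[z]\le M\,Z^\sigma R[Z]$ in $\Omega$, then $z\le M^{1/\sigma}Z$.
\end{proposition}

\begin{proof}
The hypothesis reads $R[z]\le(Z/z)^\sigma R[Z]$ on $\{z>Z\}$, and it persists when $\sigma$ is decreased. So we may assume $\sigma<1/2$. The function $\Psi(a,b)=((a^\sigma-b^\sigma)^+)^{1/\sigma}$ is then of class $C^2$ on $(0,\infty)^2$. It is convex, because it is homogeneous of degree one and $\partial_a\Psi(a,1)=((1-a^{-\sigma})^+)^{1/\sigma-1}$ is nondecreasing. By \eqref{chain}, $y=\Psi(z,Z)$ satisfies
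\[
Ly\le y^{1-\sigma}\big(z^\sigma R[z]-Z^\sigma R[Z]\big)\le0 .
\]
Since $0\le y\le z$, we get $y=0$.
\end{proof}

\head{5.2. The scalar problem}

If $0\le z\le M$ and $Lz\ge0$, the test function $\phi^2(M-z)$ gives the standard local energy estimate
\begin{equation}\label{cacc}
\int\phi^2|\nabla z|^2\le CM^2\int|\nabla\phi|^2\qquad\text{for all }\phi\in C_c^\infty
\end{equation}
(compare \cite[Section~5.2]{GMM}).

\begin{lemma}\label{scalar}
Let $\sigma>0$ and $0\le F\in L^1_\loc(\Omega)$, $F\not\equiv0$.
\begin{itemize}
\item[(i)] If $F\le Cz^\sigma R[z]$ for some $z\in X_+$, then $F$ is admissible.
\item[(ii)] If $F$ is admissible, then $W_\sigma F$ exists and is unique, and $W_\sigma F\le C(GF)^{\min\{1,1/\sigma\}}$.
\end{itemize}
\end{lemma}

\begin{proof}
By the weak maximum principle in $\Omega_n$,
\begin{equation}\label{min}
0\le Z\in H^1_\loc(\Omega)\ \text{ and }\ LZ\ge F\quad\Longrightarrow\quad GF\le Z .
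\end{equation}
For $\theta=\min\{1,\sigma\}$, \eqref{R1} gives $L(z^\theta)\ge c\,z^\sigma R[z]$. This proves (i).

Let $F$ be admissible. Uniqueness follows from Proposition~\ref{comp}. By \eqref{cacc}, $GF\in H^1_\loc(\Omega)$ and $L(GF)=F$. If $0\le y\le GF$ and $Ly\le0$, then \eqref{min} with $Z=GF-y$ gives $y=0$. So $GF\in X_0$, which settles the case $\sigma=1$.

Suppose next that, for some $\sigma$, $W_\sigma F$ exists for every admissible $F$ which is zero outside $\Omega_n$. Let $0<\sigma'<2\sigma$. By Proposition~\ref{comp} the map
\[
\phi\longmapsto\log W_\sigma\big(Fe^{(\sigma-\sigma')\phi}\big)\big|_{\Omega_n}
\]
is a contraction of $L^\infty(\Omega_n)$, with ratio $|\sigma-\sigma'|/\sigma$. Its fixed point yields $W_{\sigma'}F$. By induction, $W_\sigma F$ exists for all $\sigma>0$ and all such $F$.

For a general admissible $F$ and for large $n$, put $z_n=W_\sigma(F1_{\Omega_n})$. The function $Z=(GF)^{\min\{1,1/\sigma\}}$ satisfies $Z^\sigma R[Z]\ge cF$ by \eqref{R1}. By Proposition~\ref{comp}, $z_n$ increases and $z_n\le CZ$. We pass to the limit using \eqref{cacc} and dominated convergence. The limit vanishes at the boundary by Proposition~\ref{bc}(c).
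\end{proof}

The next lemma does not require $f$ and $g$ to be comparable.

\begin{lemma}\label{fix}
Assume \eqref{sub}. Let $u_0,v_0\in X_0$ satisfy
\[
u_0^PR[u_0]\asymp fv_0^{-q},\qquad v_0^SR[v_0]\asymp gu_0^{-r}.
\]
Then \eqref{sys} has exactly one solution with $v\asymp v_0$, and this solution satisfies $u\asymp u_0$.
\end{lemma}

\begin{proof}
The measurable functions $v\asymp v_0$ form a complete metric space for the distance $\|\log(v/\tilde v)\|_\infty$. For such a $v$, Lemma~\ref{scalar} and Proposition~\ref{comp} show that $u=W_P(fv^{-q})$ exists and $u\asymp u_0$. They then show that $\mathcal Tv=W_S(gu^{-r})$ exists and $\mathcal Tv\asymp v_0$. By Proposition~\ref{comp}, $\mathcal T$ is a contraction with ratio $|qr|/(PS)$. Its fixed points correspond to the solutions with $v\asymp v_0$.
\end{proof}

\section{A priori estimates}

\head{6.1. Two barrier lemmas}

In both lemmas $R[z]$ is controlled by $R[h]$ only where a third function $y$ is not too small. Elsewhere it is controlled by a small multiple of $R[y]$.

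\begin{lemma}\label{A}
Let $z\in X_0$, $h,y\in X_+$, $0<\gamma\le1$ and $\sigma,\mu>0$. Assume that on $\{z>h\}$
\[
R[z]\le C\Big(\frac hz\Big)^\sigma R[h]\ \text{ where }y\ge h^\gamma,\qquad
R[z]\le C\Big(\frac y{z^\gamma}\Big)^\mu R[y]\ \text{ where }y<h^\gamma .
\]
Then $z\le C'h\log^\kappa(T/h)$ for some constants $C',\kappa>0$ and $T>\|h\|_\infty$.
\end{lemma}

\begin{proof}
The two ratios are less than $1$ on the sets where they are used. So we may decrease $\sigma$ and $\mu$, and assume that $\mu\le1$ and $\sigma=\gamma\mu$. Put
\[
\kappa=\frac1\sigma,\qquad\Theta=K(h^\sigma+y^\mu),\qquad \ell=\log\frac\Theta h,\qquad Z=Mh\,\ell^\kappa ,
\]
with $M\ge1$. Since $h$ is bounded and $\sigma\le1$, we can fix $K$ such that $\ell\ge2\kappa\ge2$. Then $Z\ge h$. By \eqref{R4} and \eqref{R2},
\[
Z^\sigma R[Z]\ge M^\sigma h^\sigma\big((\ell-\kappa)R[h]+\kappa R[\Theta]\big)
\ge M^\sigma\Big(h^\sigma R[h]+\kappa\mu\,\frac{h^\sigma}{h^\sigma+y^\mu}\,y^\mu R[y]\Big).
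\]
Where $y<h^\gamma$ the last fraction is at least $1/2$. Hence $z^\sigma R[z]\le Z^\sigma R[Z]$ on $\{z>Z\}$ if $M$ is large. Proposition~\ref{comp} gives $z\le Z$, and $\Theta$ is bounded.
\end{proof}

\begin{lemma}\label{B}
Let $z\in X_0$, $h,y\in X_+$ and $\sigma,\mu>0$.
\begin{itemize}
\item[(i)] If $z^\sigma R[z]\le Ch^{\sigma+\nu}y^\mu R[y]$ on $\{z>h\}$ for some $\nu>0$, then $z\le C'h$.
\item[(ii)] Let $\eta\ge0$. Assume that $R[z]\le Cz^\eta y^\mu R[y]$ on $\{z>h\}$, and that for every $\delta>0$
\[
z^\sigma R[z]\le C_\delta\,h^\sigma R[h]\qquad\text{on }\{z>h,\ y\ge\delta\}.
\]
Then $z^{1+\eps}\le C_\eps h$ for every $\eps>0$. If $\eta>0$, then $z\le C'h$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $y$ is bounded we may assume $\mu\le1$.

(i) Put $\Theta=1+y^\mu$ and $Z=M(h^{-\nu}+\Theta^{-\nu})^{-1/\nu}$, so that $cMh\le Z\le Mh$. By \eqref{R3} and \eqref{R2},
\[
Z^\sigma R[Z]\ge cM^\sigma h^{\sigma+\nu}y^\mu R[y].
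\]
For large $M$ we have $Z\ge h$, and Proposition~\ref{comp} gives $z\le Z$.

(ii) Put $\Theta=\delta^\mu+y^\mu$ and $\zeta=z^{1+\eps}\Theta^{-\eps}$. Then $\zeta\in X$ and $\zeta\le C(\delta,\eps)z$, so $\zeta$ vanishes at the boundary. Since $\zeta$ is a convex function of $(z,\Theta)$,
\[
R[\zeta]\le(1+\eps)R[z]-\eps R[\Theta].
\]
On $\{y<\delta\}$, \eqref{R2} gives $R[\Theta]\ge\frac\mu2\delta^{-\mu}y^\mu R[y]$. As $z$ is bounded, we can fix $\delta$ so small that $R[\zeta]\le0$ on $\{z>h,\ y<\delta\}$. On $\{z>h,\ y\ge\delta\}$ we have $\zeta^\sigma R[\zeta]\le Ch^\sigma R[h]$. For large $M$ the set $\{\zeta>Mh\}$ is contained in $\{z>h\}$, and Proposition~\ref{comp} gives $\zeta\le Mh$. This is the first assertion.

If $\eta>0$, choose $\eps$ such that $\nu=(\sigma+\eta)/(1+\eps)-\sigma>0$. Then $z^{\sigma+\eta}\le Ch^{\sigma+\nu}$, and (i) applies.
\end{proof}

\head{6.2. A priori estimates when $q<1+s$}

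\begin{proposition}\label{pos}
Let $\beta>0$ and let $(u,v)$ be a solution. Then
\begin{equation}\label{uv}
u\le C_0v^\gamma,\qquad v\le C_0\|u\|_\infty^{1/\gamma-1}\,u,
\end{equation}
\begin{equation}\label{low}
f\le C_0\|v\|_\infty^{q^+}\,u^{\sigma_0}R[u],\qquad\sigma_0=\min\{P,E/\gamma\},
\end{equation}
where $C_0$ depends only on $\Lambda$ and on the exponents. Moreover $f$ is admissible and, with $w=W_Ef$, there is a constant $\kappa$ such that
\begin{equation}\label{loglog}
\Big|\log\frac vw\Big|\le\kappa\,\log\log\frac Tw\qquad\text{for all large }T.
\end{equation}
\end{proposition}

\begin{proof}
\step{First} By \eqref{link} and \eqref{R1},
\[
u^\alpha R[u]\le\frac\Lambda\gamma\,(v^\gamma)^\alpha R[v^\gamma],\qquad
v^\beta R[v]\le\Lambda\|u\|_\infty^{\alpha-\beta}\,u^\beta R[u].
\]
Proposition~\ref{comp} gives \eqref{uv}. We have $f=u^Pv^qR[u]$, and if $q<0$ then $v^q\le Cu^{q/\gamma}$. Since $P+q/\gamma=E/\gamma$, this gives \eqref{low}. By Lemma~\ref{scalar}, $f$ is admissible. Note also that
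\begin{equation}\label{vE}
v^ER[v]=g\,(v^\gamma/u)^r,\qquad w^ER[w]=f .
\end{equation}

\step{Second} Let $r\ge0$. By \eqref{uv} and \eqref{vE}, $w^ER[w]\le Cv^ER[v]$, so $w\le Cv$. For the opposite bound we apply Lemma~\ref{A} with $(z,h,y)=(v,w,u)$. Where $u\ge w^\gamma$ we have
\[
v^SR[v]=gu^{-r}\le\Lambda fw^{-r\gamma}=\Lambda\,w^SR[w].
\]
By \eqref{link}, $R[v]\le\Lambda(u/v^\gamma)^\alpha R[u]$ everywhere. Hence $v\le Cw\log^\kappa(T/w)$, and \eqref{loglog} follows with a larger $\kappa$.

\step{Third} Let $r<0$. Now \eqref{uv} and \eqref{vE} give $v^ER[v]\le Cw^ER[w]$, so $v\le Cw$. We apply Lemma~\ref{A} with $(z,h,y)=(w,v,u)$. Where $u\ge v^\gamma$, \eqref{vE} gives $w^ER[w]\le\Lambda v^ER[v]$. Where $u<v^\gamma$ and $w>v$,
\[
R[w]=u^Pv^qw^{-E}R[u]=\Big(\frac u{v^\gamma}\Big)^P\Big(\frac{v^\gamma}{w^\gamma}\Big)^{E/\gamma}R[u]\le\Big(\frac u{w^\gamma}\Big)^{\sigma_0}R[u].
\]
Hence $w\le Cv\log^\kappa(T/v)$. In particular $w^2\le Cv$, so that $\log(T/v)\le2\log(T/w)$ for large $T$. This gives \eqref{loglog}.
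\end{proof}

\head{6.3. A priori estimates when $q\ge1+s$}

When $\beta=0$ we use the following observation. Let $w\in X_+$, let $F$ be admissible and let $z\in X_0$. Then
\begin{equation}\label{power}
z^PR[z]\le Cw^\nu F\ \text{ for some }\nu>0\quad\Longrightarrow\quad z\le C'w^\theta\ \text{ for some }\theta>0 .
\end{equation}
Indeed, take $\theta=\min\{1/2,\nu/P\}$ and $Z=w^\theta(1+GF)^\theta$. By \eqref{R1}, $Z^PR[Z]\ge cw^\nu F$, and Proposition~\ref{comp} applies.

\begin{proposition}\label{neg}
Let $\beta\le0$ and let $(u,v)$ be a solution. Then $f$ is admissible. Put $w=W_Sf$. If $\beta<0$, or if $\beta=0$ and $fw^{-q'}$ is admissible for some $q'>q$, then $v\asymp w$.
\end{proposition}

\begin{proof}
Here $q\ge S>0$, so $f=u^Pv^qR[u]$ is admissible by Lemma~\ref{scalar}. By \eqref{link}, and since $R[w]=u^Pv^qw^{-S}R[u]$,
\begin{equation}\label{two}
R[v]\le\Lambda\,v^{|\beta|}u^\alpha R[u]\ \text{ in }\Omega,\qquad R[w]\le w^{|\beta|}u^PR[u]\ \text{ on }\{w>v\}.
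\end{equation}
Moreover $v^SR[v]=gu^{-r}\asymp f=w^SR[w]$ on each set $\{u\ge\delta\}$. So Lemma~\ref{B}(ii) applies, with $\eta=|\beta|$, both to $(z,h,y)=(v,w,u)$ and to $(z,h,y)=(w,v,u)$. If $\beta<0$ this gives $v\asymp w$.

If $\beta=0$ it gives $w^{1+\eps}\le C_\eps v$. Choose $\eps$ such that $\nu=q'-q(1+\eps)>0$. Then
\[
u^PR[u]=fv^{-q}\le Cw^\nu fw^{-q'},
\]
and \eqref{power} gives $u\le Cw^\theta\le Cv^{\theta/(1+\eps)}$. Inserting these bounds in \eqref{two}, we find $\eta>0$ such that $R[v]\le Cv^\eta u^{\alpha/2}R[u]$ in $\Omega$ and $R[w]\le Cw^\eta u^{P/2}R[u]$ on $\{w>v\}$. Lemma~\ref{B}(ii) now gives $v\asymp w$.
\end{proof}

\section{Proof of the Existence Theorem~\ref{exist}}

\step{First} We prove the necessity of the conditions. If there is a solution, then $f$ is admissible by Propositions~\ref{pos} and~\ref{neg}. If moreover $\beta<0$, then $fw^{-q}\asymp fv^{-q}=u^PR[u]$ is admissible by Proposition~\ref{neg} and Lemma~\ref{scalar}.

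\step{Second} Let $\beta>0$ and let $f$ be admissible. Put $f_n=f1_{\Omega_n}$ and $g_n=g1_{\Omega_n}$; we may assume $f_1\not\equiv0$. Lemma~\ref{fix} with $u_0=v_0=Gf_n$ gives a solution $(u_n,v_n)$ for the weights $f_n,g_n$. It satisfies \eqref{uv} and \eqref{low} with $C_0$ independent of $n$.

If $q\ge0$, then $u_n^{E/\gamma}R[u_n]=f_n(u_n^{1/\gamma}/v_n)^q\le Cf$, so $u_n\le CW_{E/\gamma}f$. If $q<0$, then $v_n\le C_0\|u_n\|_\infty^{1/\gamma}$ and \eqref{R} give
\[
u_n\le C\|u_n\|_\infty^{|q|/(\gamma P)}\,W_Pf .
\]
Here $|q|/(\gamma P)<1$ because $E>0$, so $\|u_n\|_\infty$ is bounded. In both cases \eqref{uv} and Lemma~\ref{scalar} give $u_n+v_n\le C(Gf)^\theta$, with $C$ and $\theta>0$ independent of $n$.

From \eqref{low} we then get $u_n\ge c\,W_{\sigma_0}f_1$, and from \eqref{uv} we get $v_n\ge c\,u_n^{1/\gamma}$. By \eqref{cacc} a subsequence converges weakly in $H^1_\loc(\Omega)$ and almost everywhere. The right-hand sides converge in $L^1_\loc(\Omega)$ by dominated convergence. By Proposition~\ref{bc}(c) the limit is a solution.

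\step{Third} Let $\beta\le0$, and assume the condition in (ii) or in (iii). Then $u_0=W_P(fw^{-q})$ exists. If $\beta=0$, \eqref{power} gives $u_0\le Cw^\theta$. So in both cases there are $\eta,\mu>0$ such that
\[
w^{|\beta|}(u_0^\alpha+u_0^P)\le Cw^\eta u_0^\mu .
\]
Since $f=w^qu_0^PR[u_0]$ and $q=S+|\beta|$, it follows that
\begin{equation}\label{ex}
gu_0^{-r}\le Cw^{S+\eta}u_0^\mu R[u_0],\qquad R[w]=fw^{-S}\le Cw^\eta u_0^\mu R[u_0].
\end{equation}
By the first inequality and Lemma~\ref{scalar}, $v_0=W_S(gu_0^{-r})$ exists, and Lemma~\ref{B}(i) gives $v_0\le Cw$.

On each set $\{u_0\ge\delta\}$ we have $w^SR[w]\asymp v_0^SR[v_0]$. By the second inequality in \eqref{ex}, Lemma~\ref{B}(ii) applies to $(z,h,y)=(w,v_0,u_0)$ and gives $w\le Cv_0$. Thus $v_0\asymp w$, and Lemma~\ref{fix} provides a solution with $u\asymp u_0$ and $v\asymp w$. \qed

\medskip
By Lemma~\ref{scalar}, the solution just constructed satisfies, for some $\theta>0$,
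\begin{equation}\label{decay}
u+v\le C(Gf)^\theta\ \text{ if }\beta>0,\qquad u+v\le C\big(G(fw^{-q})\big)^\theta\ \text{ if }\beta\le0 .
\end{equation}

\section{Proof of the Uniqueness Theorem~\ref{uniq}}

Let $(u,v)$ and $(\tilde u,\tilde v)$ be two solutions. If $\beta\le0$, Proposition~\ref{neg} gives $v\asymp w\asymp\tilde v$, and the solutions coincide by Lemma~\ref{fix}. From now on $\beta>0$ and $w=W_Ef$.

\step{First} We choose a norm. For large $T$ put
\[
\ell=\log\frac Tw,\qquad\|\phi\|_T=\operatorname*{ess\,sup}_\Omega\frac{|\phi|}{\log\ell}.
\]
By \eqref{loglog}, $\|\log(v/\tilde v)\|_T\le\kappa_0$, with $\kappa_0$ independent of large $T$. Put $m_0=(|q|+S)\kappa_0$, and fix $\eps\in(0,1)$ such that
\[
\vartheta=\frac{1+\eps}{1-\eps}\qquad\text{satisfies}\qquad\vartheta^2|qr|<PS .
\]

By \eqref{uv} and \eqref{loglog} there is $K$ such that $w^K\le Cy$ and $y^K\le Cw$ for each $y\in\{u,v,\tilde u,\tilde v\}$. Hence $\ell_y=\log(T/y)$ is comparable to $\ell$, with constants independent of large $T$. Since $\inf\ell\to\infty$ as $T\to\infty$, we can fix $T$ such that, for these four functions and for $\sigma\in\{P,S\}$,
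\begin{equation}\label{T}
e\,\ell^{1-\eps}\le\ell_y\le\ell^{1+\eps},\qquad \ell_y\ge\frac2\sigma\max\Big\{1,\frac{m_0}{1-\eps}\Big\}.
\end{equation}

\step{Second} Let $z,y\in\{u,v,\tilde u,\tilde v\}$, $\sigma\in\{P,S\}$ and $0\le m\le m_0$. We claim that
\begin{equation}\label{claim}
z^\sigma R[z]\le\ell^m\,y^\sigma R[y]\quad\Longrightarrow\quad z\le y\,\ell^{\vartheta m/\sigma}.
\end{equation}
For $m=0$ this is Proposition~\ref{comp}. For $m>0$ put $\kappa=m/(\sigma(1-\eps))$ and $Z=y\,\ell_y^\kappa$. By \eqref{T} we have $\ell_y\ge2\kappa$ and
\[
1-\kappa/\ell_y\ge e^{-2\kappa/\ell_y}\ge e^{-\kappa\sigma}.
\]
We apply \eqref{R4} to $y$ and the constant function $T$, and obtain
\[
Z^\sigma R[Z]\ge(\ell_y/e)^{\kappa\sigma}\,y^\sigma R[y]\ge\ell^m\,y^\sigma R[y].
\]
By Proposition~\ref{comp}, $z\le Z\le y\,\ell^{(1+\eps)\kappa}$. This is \eqref{claim}.

\step{Third} Put $a=\|\log(u/\tilde u)\|_T$ and $b=\|\log(v/\tilde v)\|_T\le\kappa_0$. By \eqref{R},
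\[
u^PR[u]=(\tilde v/v)^q\,\tilde u^PR[\tilde u]\le\ell^{|q|b}\,\tilde u^PR[\tilde u],
\]
and the same holds with the two solutions exchanged. By \eqref{claim}, $a\le\vartheta|q|b/P$. In particular $|r|a\le S\kappa_0\le m_0$. The second equation and \eqref{claim} then give
\[
b\le\frac{\vartheta|r|}S\,a\le\frac{\vartheta^2|qr|}{PS}\,b .
\]
Hence $b=0$, and so $a=0$. \qed

\section{Proof of Theorem~\ref{smooth}}

Under \eqref{order} we have $r<1+p$, so only the first two conditions in \eqref{iff} matter. We use three standard properties of the Laplacian in a smooth bounded domain:
\begin{itemize}
\item every positive superharmonic function is at least $c\,d$;
\item every admissible $F$ satisfies $\int_\Omega Fd<\infty$;
\item if $j<2$, then $G(d^{-j})\le Cd^\theta$ for some $\theta>0$.
\end{itemize}

\step{First} Assume \eqref{iff}. Then $Gf\le Cd^\theta$. If $\beta\le0$, then $q<2-k$, and for $q<q'<2-k$ the function $fw^{-q'}\le Cd^{-k-q'}$ is admissible. By Theorems~\ref{exist} and~\ref{uniq} there is exactly one solution. It is classical by interior regularity and \eqref{decay}.

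\step{Second} Conversely, let $(u,v)$ be a classical solution. Then $f$ is admissible, so $k<2$. It remains to prove that $q<2-k$ when $\beta\le0$. In this step we show that $\Delta v\in L^1(\Omega)$ in that case.

Write $-\Delta v=F+Vv$ with $F=-\Delta v\,1_{\{u\ge\delta\}}$ and $V=R[v]1_{\{u<\delta\}}$. The set $\{u\ge\delta\}$ is compact, so $F\in L^1(\Omega)$. Put $\mu=\min\{\alpha,1\}$, $y=u^\mu$ and $t=\delta^\mu$. By \eqref{link}, \eqref{R1} and concavity,
\[
V\le C\,1_{\{y<t\}}Ly\le4C\,L\Big(\frac{ty}{t+y}\Big),
\]
with $C$ independent of $\delta$. By \eqref{min}, $GV\le4C\delta^\mu$. We fix $\delta$ such that $GV\le1/2$.

Since $v=G(-\Delta v)$, iteration gives
\[
-\Delta v\le\sum_{j=0}^{n}(VG)^jF+2^{-n}\|v\|_\infty V\qquad\text{for every }n.
\]
By the symmetry of $G$, $\int V\,G\phi=\int\phi\,GV\le\frac12\int\phi$ for $\phi\ge0$. Letting $n\to\infty$ and then integrating, we get $\int|\Delta v|\le2\int F<\infty$.

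\step{Third} Let $\varphi$ be the first Dirichlet eigenfunction. By Hopf's lemma, for small $t$,
\[
-\Delta\frac{t^2\varphi}{t+\varphi}\ge\frac{2t^3|\nabla\varphi|^2}{(t+\varphi)^3}\ge c\,1_{\{d<t\}} .
\]
So $G1_{\{d<t\}}\le Ct^2$, and therefore
\[
\int_{\{d<t\}}v=\int_\Omega(-\Delta v)\,G1_{\{d<t\}}\le Ct^2 .
\]
The layer $\{t/2<d<t\}$ has measure comparable to $t$. Since $q>0$, Jensen's inequality gives
\[
\int_{\{t/2<d<t\}}fv^{-q}d\ge c\,t^{2-k-q}.
\]
The function $fv^{-q}=u^PR[u]$ is admissible, so these integrals are summable over $t=2^{-n}$. Hence $q<2-k$. \qed

\section{Proof of the Sharpness Theorem~\ref{sharp}}

In (i) and (ii) we construct, for each $\lambda\in\mathbb R$, a pair $(u_0,v_0)$ which satisfies the hypotheses of Lemma~\ref{fix} with weights independent of $\lambda$. The pairs with different $\lambda$ are not comparable, so they give different solutions. Constants may depend on $\lambda$, but not on the indices $n,j$. We put $\eps_n=\exp(-e^{n^2})$ for $n\ge1$.

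\head{10.1. Weights which are not comparable}

Define $a_n$ by $a_1=1$ and
\[
Pa_n+qa_{n+1}=0\ \text{ for odd }n,\qquad Sa_n+ra_{n+1}=0\ \text{ for even }n .
\]
By \eqref{sub}, $|a_n|$ tends to infinity geometrically. Put $t_n=\eps_ne^{\lambda a_n}$, so that $t_n=\eps_n^{1+o(1)}$.

Let $x_n=\eps_{n+2}$, $I_n=(x_n,2x_n)$ and $e_n=G(x_n^{-2}1_{I_n})$. Then $e_n\le2$, and $e_n\asymp\min\{1,x/x_n\}$ on $(0,1/2)$. The bounded Green potentials
\[
u_0=\sum_{n\text{ odd}}t_ne_n,\qquad v_0=\sum_{n\text{ even}}t_ne_n
\]
belong to $X_0$.

We have $x_n/x_{n-1}\le Ct_{n+1}$ and $\sum_{j>n}t_j\le Ct_{n+1}$. Hence, on $I_n$ with $n$ odd, $u_0\asymp t_n$ and $v_0\asymp t_{n+1}$, and
\[
u_0^Pv_0^qR[u_0]\asymp x_n^{-2}t_n^Pt_{n+1}^q=x_n^{-2}\eps_n^P\eps_{n+1}^q .
\]
We define $f$ by the last expression on these intervals, and $f=0$ elsewhere. In the same way we take $g=x_n^{-2}\eps_n^S\eps_{n+1}^r$ on $I_n$ for even $n$, and $g=0$ elsewhere. Lemma~\ref{fix} applies for every $\lambda$. Since $|a_n|\to\infty$, the functions $u_0$ are pairwise not comparable. This proves (i).

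\head{10.2. The case $q=1+s$}

By conformal invariance we may work in the half-plane $\{x_2>0\}$; a conformal map multiplies $f$ and $g$ by the same factor. Here $q=S$, $0<|r|<P$ and $\alpha>0$.

\step{First} We choose the parameters. Put
\[
t_n=\eps_ne^{\lambda(P/r)^n},\qquad\theta_n=\eps_{n+1}^{2P}\,t_{n+1}^{-r},\qquad m_n=\lceil\eps_{n+1}^{-3P}\rceil,\qquad b_n=2^{-4m_n}.
\]
The product $t_n^Pt_{n+1}^{-r}$ does not depend on $\lambda$. Since $t_n=\eps_n^{1+o(1)}$,
\[
\theta_n\to0,\qquad\theta_nt_{n+1}^{-\alpha}\to0,\qquad m_n\theta_n\to\infty,\qquad2^{-m_n}\le Ct_{n+1},\qquad\frac{m_{n+1}}{m_n}\to\infty .
\]
For $m_n\le j\le2m_n$ put $h_{n,j}=(1+(2m_n-j)\theta_n)^{1/q}$. Let $H_n=h_{n,m_n}\asymp(m_n\theta_n)^{1/q}$ and $J_n=\{m_n+1,\dots,2m_n\}$. For $j\in J_n$ and $0\le i\le j-m_n$,
\begin{equation}\label{h}
h_{n,j-1}-h_{n,j}\asymp\theta_nh_{n,j}^{1-q},\qquad h_{n,j-i}\le C(1+i)^{1/q}h_{n,j}.
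\end{equation}

\step{Second} We define the building blocks. Let $y_0=1$, $y_n=2^{-8m_n}y_{n-1}$ and $\rho_{n,j}=2^{-j}y_n$. For $n\ge1$ and $0\le j\le3m_n$, let $B_{n,j}$ be the union of the discs of radius $\rho_{n,j}/4$ centred at the points $(ly_n,\rho_{n,j})$, $l\in\mathbb Z$. These sets are pairwise disjoint. Put $e_{n,j}=G(\rho_{n,j}^{-2}1_{B_{n,j}})$. The explicit Green function of the half-plane gives, with $\rho=\rho_{n,j}$,
\[
e_{n,j}(x)\asymp\sum_{l\in\mathbb Z}\frac{x_2\rho}{(x_1-ly_n)^2+(x_2+\rho)^2}
\asymp\frac{x_2\rho}{\operatorname{dist}(x_1,y_n\mathbb Z)^2+(x_2+\rho)^2}+\frac{2^{-j}x_2}{y_n+x_2}.
\]
Consequently
\begin{equation}\label{e}
\begin{gathered}
e_{n,j}\asymp2^{-|i-j|}\ \text{ on }B_{n,i},\qquad e_{n,0}\asymp1\ \text{ on }\{x_2\ge y_n\},\\
e_{n,j}\le C\min\Big\{\frac{x_2}{\rho_{n,j}},\ \frac{\rho_{n,j}}{x_2}+2^{-j}\Big\}.
\end{gathered}
\end{equation}
In particular $\sum_je_{n,j}\le C$ and $\sum_ne_{n,3m_n}\le C$.

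\step{Third} Put $u_0=\sum_nU_n$ and $v_0=\sum_nV_n$, where
\begin{align*}
U_n&=t_ne_{n,0}+\sum_{j\in J_n}t_{n+1}^{1-\alpha}\theta_nh_{n,j}^{-q}\,e_{n,j}+e_{n,3m_n},\\
V_n&=b_n\Big(t_n^\alpha H_n\,e_{n,0}+\sum_{j\in J_n}2^j(h_{n,j-1}-h_{n,j})\,e_{n,j}+2^{3m_n}e_{n,3m_n}\Big).
\end{align*}
The coefficients in the middle sum of $U_n$ are at most $Ct_{n+1}$. All the coefficients of $V_n$ are at most $C2^{-m_n}$. So $u_0$ and $v_0$ are bounded Green potentials, and they belong to $X_0$.

By \eqref{e}, on each $B_{n,j}$,
\[
\sum_{k<n}(U_k+V_k)\le C2^{-5m_n},\qquad\sum_{k>n}U_k\asymp t_{n+1},\qquad\sum_{k>n}V_k\le Cb_n .
\]
We evaluate $U_n$ and $V_n$ on $B_{n,j}$ by the first relation in \eqref{e}. For $V_n$ and $j\in J_n$, the terms of index $i\ge j$, including $i=3m_n$, telescope to a quantity comparable to $b_n2^jh_{n,j-1}$. The terms of index $i<j$ contribute at most $Cb_n2^jh_{n,j}$, by \eqref{h}. For $j=0$ the same telescoping gives $b_nH_n$. We obtain, up to constants, the following values:
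\[
\begin{array}{c|c|c|c|c}
\text{on }B_{n,j}&u_0&v_0&\rho_{n,j}^2R[u_0]&\rho_{n,j}^2R[v_0]\\ \hline
j=0&t_n&b_nH_n&1&t_n^\alpha\\
j\in J_n&t_{n+1}&b_n2^jh_{n,j}&t_{n+1}^{-\alpha}\theta_nh_{n,j}^{-q}&\theta_nh_{n,j}^{-q}\\
j=3m_n&1&b_n2^{3m_n}&1&1
\end{array}
\]
Outside these sets $R[u_0]=R[v_0]=0$.

Hence $u_0^Pv_0^qR[u_0]\asymp u_0^rv_0^SR[v_0]$. In the three rows, $\rho_{n,j}^2$ times this quantity is comparable, respectively, to
\[
b_n^qm_n\eps_{n+1}^{2P}\,t_n^Pt_{n+1}^{-r},\qquad b_n^q2^{jq}\eps_{n+1}^{2P},\qquad b_n^q2^{3qm_n}.
\]
None of these numbers depends on $\lambda$. We divide them by $\rho_{n,j}^2$ to define $f=g$ on these sets, and put $f=g=0$ elsewhere. Then Lemma~\ref{fix} applies for every $\lambda$. Since $|P/r|>1$, the first row shows that the functions $u_0$ are pairwise not comparable. This proves (ii).

\head{10.3. Exponents which are not subhomogeneous}

Here $\alpha,\beta\le0$ and they are not both zero, so we may assume $\beta<0$. For $\lambda>0$ let $(u,v)$ be the radial solution of the equations with $u(0)=1$, $v(0)=\lambda$, on the largest ball $B_\rho$ in which it is positive. Both components decrease. Since $-\Delta u\ge\lambda^{-q}$, the radius $\rho$ is finite, and at least one component tends to zero at $\rho$.

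We show that both do. Suppose that $v(\rho)=0<u(\rho)$; the other case is symmetric. Since $q\ge1+s$, the radial equation gives $(v'^2)'\le C|v'|v^{1-q}$. Since $q\ge2$, integration gives
\[
v'^2\le Cv^{2-q}\log(\lambda/v).
\]
Put $d=\rho-|x|$. Near the boundary $v\ge c\,d$, so $|(v^{q/2})'|\le C\log^{1/2}(1/d)$, and hence $v^q\le Cd^2\log(1/d)$. Thus $\int v^{-q}d=\infty$. This is impossible, because $v^{-q}\le-\Delta u$ is admissible.

Put $a=2\beta/(PS-qr)$ and $b=2\alpha/(PS-qr)$, so that $Pa+qb=ra+Sb=2$. Then
\[
U(x)=\rho^{-a}u(\rho x),\qquad V(x)=\rho^{-b}v(\rho x)
\]
is a classical solution in the unit ball. Since $V(0)^\beta U(0)^{-\alpha}=\lambda^\beta$, different values of $\lambda$ give different solutions. This proves (iii). \qed

\end{document}
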